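\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\newcommand{\eop}{\hfill$\Box$\par\vspace{.1in}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Transcendental singularities for solutions of differential equations with coefficients of finite lower order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Denjoy-Carleman-Ahlfors and Bergweiler-Eremenko theorems are extended to meromorphic solutions of algebraic differential equations whose coefficients jointly have finite lower order, provided that some constant fails to solve the equation. In particular, if $f^{(k)}/f$ has finite lower order $\mu$ then every indirect singularity of $f^{-1}$ is a limit of critical points. If in addition $f^{(k)}/f$ is entire, then $f$ has at most $2\mu$ finite non-zero asymptotic values. Examples show that these results are sharp.
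\end{abstract}

\section{Introduction and results}

Let $f$ be a transcendental meromorphic function in the plane which has a limit $\alpha\in\C$ along a path $\gamma$ going to infinity. For $t>0$ write $C(t)$ for the component of $\{z:|f(z)-\alpha|<t\}$ containing the tail of $\gamma$. These nested domains avoid any given compact set once $t$ is small, and they are the neighbourhoods of a transcendental singularity of $f^{-1}$ over $\alpha$ \cite{BE,Er,Nev}. Small neighbourhoods of distinct singularities are disjoint. The singularity is direct if $f$ omits $\alpha$ in some $C(t)$, and indirect otherwise. It is logarithmic if, for some $t$, the restriction of $f$ to $C(t)$ is a universal covering of $0<|w-\alpha|<t$. For $\alpha=\infty$ these definitions are applied to $1/f$.

The first part of the following statement is the Denjoy-Carleman-Ahlfors theorem. The second is due to Bergweiler and Eremenko for finite order, and to Hinchliffe in general.

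\begin{thm}[\cite{BE,Hin,Nev}]\label{classical}
Let $f$ be transcendental and meromorphic in $\C$, of lower order $\mu<\infty$.\\
(a) At most $\max\{1,2\mu\}$ singularities of $f^{-1}$ are direct.\\
(b) In every neighbourhood of an indirect singularity over $\alpha\in\widehat\C=\C\cup\{\infty\}$ there are infinitely many points with $f'=0$ and $f\neq\alpha$.
\end{thm}

For entire $f$, part (a) leads to Denjoy's bound $2\mu$ for the number of finite asymptotic values. Langley asked how much of Theorem \ref{classical} survives when the growth restriction is placed on $f^{(k)}/f$ instead of $f$, and proved the following.

\begin{thm}[\cite{La}]\label{langley}
Let $f$ be transcendental and meromorphic in $\C$, and suppose that $f^{(k)}/f$ has lower order $\mu<\infty$ for some $k\in\N$.\\
(a) At most $\max\{1,2\mu\}$ direct singularities of $f^{-1}$ lie over $\C\setminus\{0\}$.\\
(b) In every neighbourhood of an indirect singularity over $\alpha\in\widehat\C$ there are infinitely many points with $f'f^{(k)}=0$ and $f\neq\alpha$.
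\end{thm}

When $k=1$ it follows that $f$ has finitely many asymptotic values if it has finitely many critical values \cite[Corollary 1.1]{La}, a fact which has been applied to Bank-Laine functions \cite{La2}. When $k\geq2$, however, Theorem \ref{langley}(b) need not produce any critical points.

The main result of this paper removes the factor $f^{(k)}$, and replaces the relation $f^{(k)}=Af$ by a general algebraic differential equation
\begin{equation}\label{ade}
P(z,w,w',\ldots,w^{(k)})=\sum_I c_I(z)\,w^{i_0}(w')^{i_1}\cdots(w^{(k)})^{i_k}=0 .
\end{equation}
Here the sum is over finitely many $I=(i_0,\ldots,i_k)$ and the $c_I$ are meromorphic in $\C$. Put
$$
T_P(r)=\sum_I T(r,c_I),\qquad Z=\{a\in\C: P(z,a,0,\ldots,0)\equiv0\}.
$$
The set $Z$ of constant solutions is either finite or the whole plane. It is familiar from the theorems of Wittich and of A.Z. and V.D. Mokhon'ko on deficient values \cite[Chs. 4 and 9]{Lai}.

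\begin{thm}\label{main}
Let $f$ be a transcendental meromorphic solution of (\ref{ade}) in the plane, and suppose that $Z\neq\C$.\\
(a) Assume that $T_P$ has finite lower order. If a transcendental singularity of $f^{-1}$ over $\alpha\in\widehat\C$ is not logarithmic, in particular if it is indirect, then in each of its neighbourhoods there are infinitely many points with $f'=0$ and $f\neq\alpha$.\\
(b) Assume that $f^{-1}$ has $n\geq1$ distinct direct singularities over $\C\setminus Z$. Then $T_P(r)/\log r\to\infty$. If $n\geq2$, or if $n=1$ and the complement of some neighbourhood of the singularity meets every large circle $|z|=r$, then
\begin{equation}\label{type}
\liminf_{r\to\infty}\frac{T_P(r)}{r^{n/2}}>0 .
\end{equation}
\end{thm}

For a linear equation
\begin{equation}\label{lin}
w^{(k)}+b_{k-1}(z)w^{(k-1)}+\ldots+b_0(z)w=0,\qquad b_0\not\equiv0,
\end{equation}
the set $Z$ is $\{0\}$. This gives the next statement at once.

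\begin{cor}\label{cor}
Let $f$ be transcendental and meromorphic in $\C$. Suppose that $f^{(k)}/f$ has lower order $\mu<\infty$ for some $k\in\N$ or, more generally, that $f$ solves (\ref{lin}) with meromorphic coefficients for which $\sum_jT(r,b_j)$ has lower order $\mu<\infty$. Then the conclusion of Theorem \ref{classical}(b) holds.

If in addition $f$ has finitely many critical values, then every transcendental singularity of $f^{-1}$ is logarithmic, at most $\max\{1,2\mu\}$ of them lie over $\C\setminus\{0\}$, and $f$ has finitely many asymptotic values.
\end{cor}

The other factor in Theorem \ref{langley}(b) cannot be removed. Indeed, the Airy function solves $f''=zf$, and its inverse has an indirect singularity over $0$ along the negative real axis.

Both hypotheses of Theorem \ref{main}(a) are best possible. Example I in Section \ref{exa} shows that the conclusion may fail when $Z=\C$, even if $f''/f'$ and the Schwarzian derivative of $f$ are entire of order $1$. By Example II, it may also fail when $f^{(k)}/f$ has infinite lower order and arbitrarily slow growth subject to this. The function in Example I solves a third order equation with constant coefficients. In contrast, for second order equations with polynomial coefficients no condition on $Z$ is needed.

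\begin{thm}\label{second}
Let $f$ be a transcendental meromorphic solution in $\C$ of $P(z,w,w',w'')=0$, where $P\not\equiv0$ is a polynomial in all four variables. Then the conclusion of Theorem \ref{main}(a) holds.
\end{thm}

It remains to ask whether Denjoy's bound for asymptotic values also extends. Example IV gives an entire $f$ with infinitely many asymptotic values for which $f'/f$ has finite order. But when $f^{(k)}/f$ is itself entire, the word ``direct'' may be deleted from Theorem \ref{langley}(a).

\begin{thm}\label{denjoy}
Let $k\in\N$, let $A$ be entire and let $f$ be a transcendental solution of
\begin{equation}\label{binom}
w^{(k)}=A(z)w .
\end{equation}
If $f^{-1}$ has $n\geq1$ distinct transcendental singularities over $\C\setminus\{0\}$, direct or indirect, then
\begin{equation}\label{type2}
\liminf_{r\to\infty}\frac{\log^+M(r,A)}{r^{n/2}}>0 .
\end{equation}
In particular, if $A$ has lower order $\mu$ then $f$ has at most $2\mu$ finite non-zero asymptotic values.
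\end{thm}

For $k=1$ this is the classical theorem applied to $\log f$, but for $k\geq2$ the zeros of $f$ may have infinite exponent of convergence. The bounds (\ref{type}) and (\ref{type2}) are sharp, by Example III.

The proofs in \cite{BE,Hin,La} rest on estimates for the length of level curves. Here these are replaced by a subharmonic function which compares two hyperbolic metrics, in the manner of Ahlfors' form of the Schwarz lemma \cite{Ahl}. Related comparisons have been used in complex dynamics \cite{PRW,RS}. Higher derivatives are then estimated by adapting an idea of Bergweiler, Rippon and Stallard \cite{BRS}, namely that each hole in a direct tract carries a definite amount of Riesz mass. Theorem \ref{denjoy} needs a separate argument.

Throughout, $D(a,r)$ is the disc $|z-a|<r$ and $S(a,r)$ is its boundary.

\section{Examples concerning Theorems \ref{main}, \ref{second} and \ref{denjoy}}\label{exa}

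\noindent\textbf{Example I.} Put
$$
G_0(w)=\sum_{l=0}^\infty\frac{(-w)^l}{l!\,(l+i)},\qquad f(z)=e^{iz}G_0(e^z).
$$
Then $f'(z)=\exp(iz-e^z)$ has no zeros, and
$$
f''=(i-e^z)f',\qquad f'f'''-(f'')^2-f'f''+i(f')^2=0 .
$$
The series for the incomplete gamma function gives
\begin{equation}\label{gamma}
w^iG_0(w)=\Gamma(i)-\int_w^{+\infty}t^{i-1}e^{-t}\,dt\to\Gamma(i)\quad\hbox{as }w\to\infty,\ |\arg w|\leq\pi/4 .
\end{equation}
Thus $G_0$, which has exponential type, is not of the form $e^{bw+c}$, and so it has a zero $e^{z_0}$. Now $f(z_0+iy)\to0$ as $y\to+\infty$, and $f(z_0+2\pi im)=0$ for $m\in\N$. Hence $f^{-1}$ has an indirect singularity over $0$.
\eop

\noindent\textbf{Example II.} Let $\chi:[1,\infty)\to[1,\infty)$ be increasing, with $\log\chi(r)/\log r\to\infty$. Then there is an entire $f$ without critical points such that $f^{-1}$ has indirect singularities and $T(r,f^{(k)}/f)=o(\chi(r))$ for every $k$. Without the growth estimate such functions go back to Volkovyskii (see \cite{BE,Er}). For slowly growing functions with many asymptotic values see \cite{HM}; the lacunary series below is suggested by one in \cite{BEdir}.

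Let $\Theta$ be the set of numbers $\theta=2\pi\sum_{j\geq1}\varepsilon_j8^{-j}$ with $\varepsilon_j\in\{0,1\}$. Then $\cos(8^j\theta)\geq\cos(2\pi/7)>1/2$ on $\Theta$. For positive $t_j$ and $\theta\in\Theta$ set
$$
g_l(z)=-\sum_{j=1}^lt_jz^{8^j},\qquad a_l(\theta)=\int_0^{\infty e^{i\theta}}e^{g_l(z)}\,dz .
$$
By Cauchy's theorem $a_l(\theta)$ depends only on the $l$th partial sum $\theta_l$ of $\theta$. It is real analytic in $t_l>0$, and is asymptotic to $\Gamma(1+8^{-l})\,t_l^{-1/8^l}e^{i\theta_l}$ as $t_l\to\infty$. The $2^l$ values of $a_l$ are therefore distinct, with least mutual distance $d_l$ say, for all but countably many $t_l$. Moreover $a_{l+1}\to a_l$ on $\Theta$ as $t_{l+1}\to0$, by dominated convergence. Hence the $t_l$ may be chosen in turn so that
$$
d_l>0,\qquad |a_{l+1}-a_l|\leq4^{-l}\min\{d_1,\ldots,d_l\},\qquad t_l(r+1)^{8^l}\leq2^{-l}\chi(r)^{1/2}\quad(r\geq1).
$$
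Let $g=\lim g_l$ and $f(z)=\int_0^ze^{g(\zeta)}d\zeta$. Then $T(r,f^{(k)}/f)=O(\chi(r)^{1/2})$, and $f$ tends to $a(\theta)=\lim a_l(\theta)$ along $\arg z=\theta$. Since $|a-a_l|\leq d_l/3$, the function $a$ is injective on $\Theta$, and so $f$ has uncountably many asymptotic values. By a theorem of Heins \cite{Heins}, direct singularities lie over only countably many of them.
\eop

\noindent\textbf{Example III.} For $n\geq2$ let $f$ be a quotient of linearly independent solutions of $w''+z^{n-2}w=0$. Then $f^{-1}$ has $n$ logarithmic singularities \cite{Nev}, which after a M\"obius transformation lie over $\C\setminus\{0\}$, and $T(r,f^{(k)}/f)=O(r^{n/2})$. Thus (\ref{type}) is sharp; for $n=1$ see \cite[Example II]{La}.

Next, given $k,n\in\N$, take
$$
A(z)=\left(\frac{\sin z^{n/2}}{z^{n/2}}\right)^N\sum_{j=1}^kt_jz^{n(k+j)-k},\qquad t=(t_1,\ldots,t_k)\in\C^k,
$$
with $N$ so large that $\int_0^\infty x^{2k-2}|A(x)|\,dx<\infty$. The solution of (\ref{binom}) determined by
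$$
f(z)=1+\int_0^z\frac{(z-\zeta)^{k-1}}{(k-1)!}A(\zeta)f(\zeta)\,d\zeta
$$
is invariant under $z\mapsto e^{2\pi i/n}z$. Gronwall's lemma gives $f(x)=O(x^{k-1})$ as $x\to+\infty$, locally uniformly in $t$. Hence $f(x)=Q_t(x)+o(1)$, where $Q_t$ is a polynomial of degree less than $k$ depending analytically on $t$, with $Q_0=1$. The $k-1$ equations which make $Q_t$ constant have solutions $t\neq0$ arbitrarily near $0$. For such $t$, the function $f$ is non-constant and has a finite non-zero limit along each ray $\arg z=2\pi j/n$. These $n$ rays define distinct singularities: otherwise $f$ would be uniformly bounded on arbitrarily distant paths joining adjacent rays, and so by symmetry in $\C$. Since $\log M(r,A)=O(r^{n/2})$, the bound (\ref{type2}) is sharp for all $k$ and $n$.
\eop

\noindent\textbf{Example IV.} An entire $f$ with infinitely many asymptotic values and $f'/f$ of finite order is obtained by merging zeros of the function $G_0$ from Example I.

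For large $l$ there are $O(2^l)$ zeros of $G_0$ in $2^l\leq|w|<2^{l+1}$, all with $|\arg w|>\pi/4$, by (\ref{gamma}). Distribute them, with multiplicity, among $O(1)$ discs $D(c,|c|/100)$ centred at such zeros. Split those assigned to each disc into $O(l)$ groups of size $lM$, where $M$ is a power of $2$ depending on the group, and a remainder of size less than $l$. For a group $w_1,\ldots,w_{lM}$ write
$$
\xi=\frac{c}{100(w-c)},\qquad \Phi(\xi)=\prod_j\left(\frac{w-w_j}{w-c}\right)^{1/M},\qquad\Phi(0)=1 .
$$
Then $\Phi$ is analytic for $|\xi|<1$, with $(1-|\xi|)^l\leq|\Phi(\xi)|\leq2^l$. Its Taylor polynomial $\Phi_l$ of degree $l$ therefore has $|\Phi_l/\Phi-1|\leq4^{-l}$ for $|\xi|\leq1/10$. Hence
$$
R(w)=\left(\frac{\Phi_l(\xi)}{\Phi(\xi)}\right)^M=\frac{q(w)^M}{\prod_j(w-w_j)},
$$
in which $q$ is a monic polynomial of degree $l$, satisfies $R=1+O(2^{-l})$ outside $D(c,|c|/10)$, and in particular on $\R^+$. Also $R(\infty)=1$.

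Multiplying $G_0$ by all these $R$ gives an entire function $G$, with $w^iG(w)\to\Gamma(i)$ along $\R^+$ and with $O((\log r)^3)$ distinct zeros in $|w|\leq r$. On $|w|=r$ the factors with $2^l>2r$ have bounded product, while the others form a quotient of monic polynomials of degree $O(r)$, with zeros of modulus between $1$ and $O(r)$. Thus $G$ has finite order.

Now $f(z)=e^{iz}G(e^z)$ has $O(r^4)$ distinct zeros in $|z|\leq r$, and $\log T(r,f)=O(r)$, so that $T(r,f'/f)=O(r^4)$. Finally, $f(x+2\pi im)\to e^{-2\pi m}\Gamma(i)$ as $x\to+\infty$, for each $m\in\Z$.
\eop

\section{Preliminaries}

For subharmonic $u$ write $B(r,u)=\max_{|z|=r}u(z)$. The first two lemmas are classical.

\begin{lem}[\cite{Hay7}, Theorems 6.4 and 8.9]\label{dca}
Let $u_1,\ldots,u_n$ be non-negative, non-constant subharmonic functions on $\C$ which vanish outside pairwise disjoint domains $U_1,\ldots,U_n$ respectively. If $n=1$, assume that $\C\setminus U_1$ meets $S(0,r)$ for all large $r$. Then
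$$
\liminf_{r\to\infty}r^{-n/2}\max_jB(r,u_j)>0 .
$$
\end{lem}

\begin{lem}[\cite{GO}, Chs. 1 and 3]\label{nev}
If $\varphi$ is meromorphic in $\C$ then, as $R\to\infty$,
$$
\frac1R\int_R^{2R}\log^+M(r,\varphi)\,dr=O(T(4R,\varphi)+\log R),\qquad T(R,\varphi')=O(T(2R,\varphi)+\log R).
$$
\end{lem}

Call a transcendental singularity of $f^{-1}$ over a finite value \emph{unramified} if $f'$ has no zeros in one of its neighbourhoods. Recall that if the lift under $f$ of a path cannot be continued to the end, then it tends either to a critical point or to infinity \cite{Er,Nev}. The next lemma is the covering argument from \cite{BE}.

\begin{lem}\label{cover}
Let $f$ be transcendental and meromorphic in $\C$, and suppose that the unramified singularities of $f^{-1}$ lie over finitely many values. Then the conclusion of Theorem \ref{main}(a) holds.
\end{lem}
\textit{Proof.} Suppose that a neighbourhood $C(\varepsilon)$ of a singularity over $\alpha$ contains only finitely many points with $f'=0$ and $f\neq\alpha$. Let $\Delta$ be the set $0<|w-\alpha|<\varepsilon$, or $1/\varepsilon<|w|<\infty$ if $\alpha=\infty$. After reducing $\varepsilon$, the domain $C^*=C(\varepsilon)\setminus f^{-1}(\alpha)$ contains no zeros of $f'$, and no unramified singularity lies over $\Delta$. A lift to $C^*$ of a path in $\Delta$ cannot tend to infinity, since it would then define such a singularity. Hence $f:C^*\to\Delta$ is a covering.

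If this covering has finite degree, there is a conformal map $\varphi$ of $0<|\zeta|<1$ onto $C^*$ such that $f(\varphi(\zeta))\to\alpha$ exactly when $\zeta\to0$. Being univalent, $\varphi$ has a removable singularity or a pole at $0$. In the first case $C(\varepsilon/2)$ is bounded, and in the second $f$ has a limit at infinity; both are impossible. So the covering is universal. Then $C^*$ is simply connected, which forces $C^*=C(\varepsilon)$, and the singularity is logarithmic.
\eop

\section{Direct and unramified singularities}\label{tract}

In this section $f$ is any transcendental meromorphic function in the plane. Fix a singularity of $f^{-1}$ over $a\in\C$ which is direct or unramified. For small $\delta>0$ write $U=C(\delta)$ and $g=(f-a)/\delta$, and set
\begin{equation}\label{hdef}
\begin{array}{lll}
h=g,&\psi=0&\hbox{in the direct case},\\[4pt]
h=g',&\displaystyle\psi(z)=\log\frac{1-|g(z)|^2}{2|z|\log|z|}\quad&\hbox{in the unramified case}.
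\end{array}
\end{equation}
If both cases apply then either choice may be made. Take $\delta$ such that $\overline U$ lies in $|z|>3$ and contains no zeros of $h$, and $S(a,\delta)$ contains no critical values of $f$. Define
$$
v=\log|1/h|+\psi\quad\hbox{and}\quad u=\max\{v,0\}\quad\hbox{on }U,\qquad u=0\quad\hbox{on }\C\setminus U .
$$

\begin{lem}\label{sub}
The function $u$ is continuous, subharmonic and non-constant on $\C$, and
\begin{equation}\label{psi}
|h(z)|\leq e^{-u(z)},\qquad|\nabla\psi(z)|\leq\frac3{|z|}\qquad\hbox{wherever }u(z)>0 .
\end{equation}
\end{lem}
\textit{Proof.} The direct case is clear. In the unramified case $v\to-\infty$ at each point of $\partial U$, so that $u$ vanishes near $\partial U$. On $U$,
\begin{equation}\label{metric}
\frac{2|g'|}{1-|g|^2}=\frac{e^{-v}}{|z|\log|z|},
\end{equation}
and therefore
$$
\Delta v=-\frac{4|g'|^2}{(1-|g|^2)^2}+\frac1{(|z|\log|z|)^2}=\frac{1-e^{-2v}}{(|z|\log|z|)^2}.
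$$
This is positive where $v>0$, and so $u$ is subharmonic. At such points $\psi<0$ and, by (\ref{metric}),
$$
|\nabla\psi|\leq\frac{2|g'|}{1-|g|^2}+\frac1{|z|}+\frac1{|z|\log|z|}\leq\frac3{|z|}.
$$

Suppose finally that $v\leq0$ throughout $U$. By (\ref{metric}), any lift to $U$ under $g$ of a compact rectifiable path in $D(0,1)$ has finite length in the metric $|dz|/(|z|\log|z|)$, and so cannot tend to infinity. Since $g'\neq0$ on $U$, all such paths lift completely, and $g$ maps $U$ conformally onto $D(0,1)$. But then $C(\delta/2)$ is bounded, a contradiction.
\eop

Let $\nu=(2\pi)^{-1}\Delta u$ be the Riesz measure of $u$.

\begin{lem}\label{holes}
Let $z_0\in\C$ and $t>0$. Put $N=\nu(D(z_0,4t))$, let $\Lambda$ be the mean of $u$ over $S(z_0,4t)$, and suppose that $\Lambda>12N$. Then there exists $s\in[t,2t]$ such that $u\geq\Lambda/3-4N>0$ on $S=S(z_0,s)$, and the number $p$ of components of $\partial U$ in $D(z_0,s)$ satisfies
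\begin{equation}\label{pest}
p\leq N+\frac3{2\pi}\int_S\frac{|dz|}{|z|}.
\end{equation}
\end{lem}
\textit{Proof.} On $D(z_0,4t)$ write $u=H-G$, where $H$ is the least harmonic majorant of $u$ and $G$ is the Green potential of $\nu$. Harnack's inequality gives $H\geq\Lambda/3$ for $|z-z_0|\leq2t$. On $S(z_0,s)$,
$$
G(z)\leq\int_{D(z_0,4t)}\log\frac{8t}{\big|s-|\zeta-z_0|\big|}\,d\nu(\zeta),
$$
and the mean of the right-hand side over $t\leq s\leq2t$ is at most $(1+\log16)N\leq4N$. This gives $s$ with the stated lower bound for $u$; in particular $S\subseteq U$.

The components of $\partial U$ inside $S$ are finitely many disjoint analytic Jordan curves. Since $U$ is connected it lies outside each of them, and it contains the region between them and $S$. Let $z(x)$ describe one such curve counter-clockwise. Then $|g|=1$ on the curve and $|g|<1$ to its right, so that $\arg g$ decreases strictly, and $g$ has winding number $-d\leq-1$. Because $g'(z(x))z'(x)/g(z(x))$ has constant argument, $g'$ has winding number $-d-1$.

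In both cases of (\ref{hdef}), the argument principle now shows that the winding number $W$ of $h$ on $S$ is at most $-p$. As $u=v$ is smooth near $S$, Green's formula yields
$$
N\geq\nu(D(z_0,s))=\frac1{2\pi}\int_S\frac{\partial u}{\partial n}\,|dz|=-W+\frac1{2\pi}\int_S\frac{\partial\psi}{\partial n}\,|dz|,
$$
and (\ref{pest}) follows from (\ref{psi}).
\eop

For direct singularities, estimates of the following kind are contained in \cite{BRS}. The point here is that they also hold when $f$ takes the value $a$ infinitely often in $U$, provided that $f'\neq0$ there.

\begin{prop}\label{disc}
The function $B(r)=B(r,u)$ satisfies $B(r)/\log r\to\infty$. Further, there is a set $E_0$ of finite linear measure such that if $r\notin E_0$ is large, $|z_0|=r$ and $u(z_0)\geq B(r)/2$, then
\begin{equation}\label{discest}
D(z_0,t)\subseteq U\quad\hbox{and}\quad|h|\leq e^{1-B(r)/6}\quad\hbox{on }D(z_0,t),\qquad t=r^{-2}B(r)^{-5}.
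\end{equation}
For each fixed $j\geq1$ and all sufficiently large $r\notin E_0$, these points $z_0$ satisfy
\begin{equation}\label{small}
|f^{(j)}(z_0)|\leq e^{-B(r)/7}.
\end{equation}
\end{prop}
\textit{Proof.} Let $\nu(r)$ be the $\nu$-measure of $|z|\leq r$. Since $u$ vanishes near $0$, its mean over $S(0,r)$ is
\begin{equation}\label{jensen}
\int_0^r\frac{\nu(x)}x\,dx\leq B(r).
\end{equation}
This mean tends to infinity, because $u\not\equiv0$. If $\nu(\C)<\infty$, then Lemma \ref{holes} with $z_0=0$ gives arbitrarily large circles $S(0,s)\subseteq U$, each enclosing at most $\nu(\C)+3$ components of $\partial U$. Then $\partial U$ is bounded and $f$ is bounded near infinity, which is impossible. Hence $\nu(r)\to\infty$, and the first assertion follows from (\ref{jensen}).

Write $B=B(r)$. By Borel's lemma \cite[Lemma 2.4]{Hay2}, $B(r+2/B)\leq2B$ outside a set of finite measure. For large $r$ outside this set, (\ref{jensen}) gives $\nu(r+1/B)\leq4rB^2$. Form $E_0$ by adding the intervals
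$$
|r-\rho_m|\leq m^{-2},\qquad\hbox{where }\rho_m=\inf\{x:\nu(x)\geq m/4\},\quad m\in\N .
$$
Let $r\notin E_0$ be large. If $\nu(r+4t)-\nu(r-4t)\geq1/4$, then $\nu(r-4t)<m/4\leq\nu(r+4t)$ for some $m\leq16rB^2$. This implies $|r-\rho_m|\leq4t\leq m^{-2}$, contrary to the choice of $r$.

Lemma \ref{holes} therefore applies at $z_0$, with $N\leq1/4$ and $\Lambda\geq u(z_0)\geq B/2$. The right-hand side of (\ref{pest}) is less than $1$, so that $D(z_0,s)\subseteq U$. Now (\ref{discest}) follows from (\ref{psi}) and the maximum principle. Since $1/t=e^{o(B)}$, Cauchy's estimates give (\ref{small}).
\eop

\section{Proof of Theorem \ref{main}}

Since $Z\neq\C$, it is possible to write
$$
P(z,y,0,\ldots,0)=\sum_{j=1}^mp_j(y)b_j(z),\qquad m\geq1,
$$
where the $p_j$ are polynomials and $b_1,\ldots,b_m$ are linearly independent functions chosen from the $c_I$. Then $Z$ is the finite set of common zeros of the $p_j$, and the Wronskian $W$ of $b_1,\ldots,b_m$ does not vanish identically.

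\begin{lem}\label{upper}
Let $u$ be associated as in Section \ref{tract} with a direct or unramified singularity over $a\in\C\setminus Z$, with $\delta$ so small that $\overline{D(a,\delta)}$ does not meet $Z$. Then $B(r,u)=O(T_P(Kr))$ as $r\to\infty$, for some $K>1$.
\end{lem}
\textit{Proof.} Substituting $f$ in (\ref{ade}) and differentiating $l$ times gives
\begin{equation}\label{system}
\sum_{j=1}^mp_j(f)\,b_j^{(l)}=R_l,\qquad l=0,\ldots,m-1 .
\end{equation}
Here $R_l$ is a linear combination of products of some $c_I^{(q)}$, $q\leq l$, with a monomial in $f,f',f'',\ldots$, and each monomial contains at least one derivative of positive order.

Let $\mathcal F$ be the finite family consisting of $1/W$ and the $c_I^{(q)}$ with $0\leq q<m$. Let $M(r)$ be the greatest of $1$ and the $M(r,\varphi)$, $\varphi\in\mathcal F$. Take a large $r\notin E_0$ with $M(r)<\infty$, and $z_0\in S(0,r)$ with $u(z_0)=B(r,u)$. Then $f(z_0)\in D(a,\delta)$, and (\ref{small}) and Cramer's rule applied to (\ref{system}) give
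$$
\max_j|p_j(f(z_0))|=O\left(M(r)^{m+1}e^{-B(r,u)/7}\right).
$$
The left-hand side is bounded away from $0$, by the choice of $\delta$. Hence $B(r,u)=O(1+\log M(r))$. Integrating over $[R,2R]\setminus E_0$, and using Lemma \ref{nev} and the monotonicity of $B(r,u)$, leads to
$$
B(R,u)=O(T_P(KR)+\log R)
$$
for some $K>1$ and all large $R$. The term $\log R$ may be dropped, by Proposition \ref{disc}.
\eop

Now take $n\geq1$ distinct singularities over $\C\setminus Z$, each direct or unramified, and form the functions $u_1,\ldots,u_n$ using small pairwise disjoint neighbourhoods. Lemma \ref{upper} and Proposition \ref{disc} show that $T_P(r)/\log r\to\infty$. Under the conditions stated in (b), Lemmas \ref{dca} and \ref{upper} give (\ref{type}). This proves (b), together with the same assertion for unramified singularities.

If $T_P$ has finite lower order, it follows that only finitely many unramified singularities lie over $\C\setminus Z$. Since $Z$ is finite, Lemma \ref{cover} proves (a).
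\eop

\section{Proof of Theorem \ref{second}}

There are polynomials $P_0\not\equiv0$ and $P_1$, and an integer $d\geq0$, such that
$$
P(z,y,y_1,y_1X)=y_1^d\,\big(P_0(z,y,X)+y_1P_1(z,y,y_1,X)\big).
$$
Thus $L=f''/f'$ satisfies
\begin{equation}\label{Leq}
P_0(z,f,L)=-f'P_1(z,f,f',L).
\end{equation}
Let $N$ be the degree of $P_0$ in $z$, let $q(z,y)$ be the coefficient of the highest power of $X$ in $P_0$, and let $q_0(y)$ be the coefficient of the highest power of $z$ in $q$. By Lemma \ref{cover}, it suffices to bound the number of unramified singularities over values $a$ with $q_0(a)\neq0$.

Suppose that there are $n\geq2$ of these, with disjoint neighbourhoods. For any one of them, form $u$ with $h=g'$, taking $\delta$ so small that $q_0\neq0$ on $\overline{D(a,\delta)}$. Let $r$, $z_0$ and $t$ be as in Proposition \ref{disc}. The function $\log|1/h|$ is positive and harmonic on $D(z_0,t)$, and its value $\lambda$ at $z_0$ is at least $B(r)/2$. Hence $|L(z_0)|\leq2\lambda/t$, while $|f'(z_0)|=\delta e^{-\lambda}$ and $r/t=e^{o(\lambda)}$. The right-hand side of (\ref{Leq}) at $z_0$ therefore tends uniformly to $0$ as $r\to\infty$.

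On the left-hand side, $q(z_0,f(z_0))$ is bounded away from $0$, and the coefficients of the other powers of $L$ are $O(r^N)$. It follows that $P_0$ has positive degree in $X$ and that $L(z_0)=O(r^N)$. By (\ref{psi}), $|\nabla u|=O(r^N)$ on the part of $S(0,r)$ where $u\geq B(r)/2$. Since $n\geq2$, the function $u$ vanishes somewhere on $S(0,r)$, and integration along an arc gives $B(r)=O(r^{N+1})$ for $r\notin E_0$. This holds for each of the $n$ singularities, and so $n\leq2N+2$ by Lemma \ref{dca}.
\eop

\section{A result needed for Theorem \ref{denjoy}}

Let $f$ and $A$ be as in Theorem \ref{denjoy}. Write $\zeta=x+iy$ and $\HH=\{\zeta:x>0\}$. With a univalent analytic function $\phi$ on a subdomain of $\HH$ associate
\begin{equation}\label{Vdef}
F=f\circ\phi,\qquad\ell(\zeta)=x|\phi'(\zeta)|,\qquad V(\zeta)=\ell(\zeta)^k|A(\phi(\zeta))| .
\end{equation}

\begin{prop}\label{local}
Let $G$ be the disc $|\zeta|<2$ or the annulus $1/2<|\zeta|<2$, and put $G^+=G\cap\HH$ and $J=G\cap i\R$. Let $\phi_m$, $m\in\N$, be univalent on $G^+$ and continuous on $G^+\cup J$, and define $F_m$ and $V_m$ by (\ref{Vdef}). Suppose that the $V_m$ are uniformly bounded on $G^+$, and that on each component of $J$ the $F_m$ converge uniformly to a non-zero constant.

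Then $F_m$ converges to a single non-zero constant, locally uniformly on $G^+\cup J$, and $V_m(1)\to0$.
\end{prop}
\textit{Proof.} The index $m$ will be suppressed, and $K$ will denote positive constants independent of $m$. Put $Y_j=\ell^jf^{(j)}\circ\phi$, so that $|Y_k|=V|Y_0|$. Let $Y$ be the Euclidean norm of $(Y_0,\ldots,Y_{k-1})$, which is positive by uniqueness for (\ref{binom}).

Let $d(\zeta)\leq x$ be the distance from $\zeta$ to $\partial G^+$. Bieberbach's inequality \cite[Ch. 1]{Hay9} gives $|\phi''/\phi'|\leq4/d$, so that $|\nabla\log\ell|\leq5/d$. Each directional derivative of $Y_j$ thus has modulus at most $(5j|Y_j|+|Y_{j+1}|)/d$, whence
\begin{equation}\label{harn}
|\nabla\log Y|\leq K/d\quad\hbox{on }G^+ .
\end{equation}
If $D(\zeta,\kappa x)\subseteq G^+$, then the image of this disc contains $D(\phi(\zeta),\kappa\ell(\zeta)/4)$, by Koebe's theorem. Cauchy's estimates then give, for $j\geq1$ and $b\in\C$,
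\begin{equation}\label{cauchy}
|Y_j(\zeta)|\leq j!\,(4/\kappa)^j\sup_{D(\zeta,\kappa x)}|F-b| .
\end{equation}

Fix $\zeta_1\in J$ and $\rho>0$ with $D(\zeta_1,9\rho)\subseteq G$. Write $\Pi_j=\HH\cap D(\zeta_1,j\rho)$ and $M=\max\{1,Y(\zeta_1+\rho)\}$. Integrating (\ref{harn}) vertically and then horizontally shows that
$$
\log|F|\leq\log M+K+K\log(3\rho/x)
$$
on the semicircle $\HH\cap\partial\Pi_3$, over which $\log(3\rho/x)$ is integrable. At points of $\Pi_2$, the harmonic measure of this semicircle with respect to $\Pi_3$ is at most an absolute constant $\theta<1$, and it has uniformly bounded density with respect to arc length. Since $F$ is continuous on $\overline{\Pi_3}$ and $|F|\leq K$ on the diameter, it follows that $|F|\leq KM^\theta$ on $\Pi_2$. Now (\ref{cauchy}), with $\zeta=\zeta_1+\rho$, $\kappa=1$ and $b=0$, gives $M\leq KM^\theta$. Hence $M\leq K$, and $|F|\leq K$ on $\Pi_2$.

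Let $a\neq0$ be the limit of $F_m(\zeta_1)$. By the two constants theorem, $F_m\to a$ uniformly on $\overline{\Pi_1}$. By (\ref{harn}) the $F_m$ are locally uniformly bounded on $G^+$, and so Vitali's theorem gives $F_m\to a$ locally uniformly there. As $\zeta_1\in J$ was arbitrary, the first assertion follows. Finally, (\ref{cauchy}) with $\zeta=1$, $\kappa=1/4$ and $b=a$ shows that $V(1)=|Y_k(1)/F(1)|\to0$.
\eop

\section{Proof of Theorem \ref{denjoy}}

Suppose that (\ref{type2}) fails. Represent the $n$ singularities by pairwise disjoint, simple, locally polygonal paths $\gamma_1,\ldots,\gamma_n$, with $f\to a_j\neq0$ along $\gamma_j$. For large $r$ define $\sigma$, and then choose $R>r$, so that
\begin{equation}\label{choice}
\frac1\sigma=r+k\log8r+\log^+M(r,A),\qquad\sigma\left(\frac Rr\right)^{n/2}\geq r+k\log8R+\log^+M(R,A).
\end{equation}

On each $\gamma_j$ take a subarc which joins $S(0,r)$ to $S(0,R)$ and otherwise lies between them. These arcs cut the annulus $r<|z|<R$ into $n$ quadrilaterals; for $n=1$ the quadrilateral is a slit annulus. Each is a conformal image of a half-annulus $\{\zeta\in\HH:1<|\zeta|<X_j\}$, with the inner and outer semicircles going to the sides on $S(0,r)$ and $S(0,R)$ respectively. Gr\"otzsch's inequality for extremal length \cite[Ch. 4]{Ahl2} gives
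$$
\sum_{j=1}^n\frac\pi{\log X_j}\leq\frac{2\pi}{\log(R/r)},
$$
so that some $X=X_j$ is at least $(R/r)^{n/2}$. Set $1/\tau=\sigma X$, and let $\phi$ be the corresponding map of
$$
\Omega=\{\zeta\in\HH:\sigma<|\zeta|<1/\tau\}
$$
onto this quadrilateral. Then $\sigma,\tau\leq1/r$, and $\phi$ is continuous on $\overline\Omega$ and maps each vertical side into one of the paths. Define $F$, $\ell$ and $V$ by (\ref{Vdef}).

Reflection in the two semicircles extends $\phi$ to a univalent, zero-free, uniformly continuous function on $\{\zeta\in\HH:\sigma/X<|\zeta|<X/\tau\}$. Koebe's theorem applied to $D(\zeta,x/2)$ shows that $\ell\leq8|\phi|$ on $\overline\Omega\cap\HH$, and that $\ell\to0$ uniformly there as $x\to0$. By (\ref{choice}),
\begin{equation}\label{bdry}
\log V\leq\frac1\sigma\ \hbox{ for }|\zeta|=\sigma,\qquad\log V\leq\frac1\tau\ \hbox{ for }|\zeta|=\frac1\tau,\qquad V\to0\ \hbox{ as }x\to0 .
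\end{equation}

The aim is to bound $V$ for $1/2<|\zeta|<2$, independently of $r$. For this purpose put
$$
p(\zeta)=\left|\frac{(\zeta^2+\sigma^2)(1+\tau^2\zeta^2)}{(1+\zeta)^2}\right|,\qquad q(\zeta)=\frac x{p(\zeta)} .
$$
Since $|1+\zeta|^2\geq1+|\zeta|^2$ on $\overline\Omega$, the function $p$ satisfies there
\begin{equation}\label{pbound}
p(\zeta)\leq\min\{|\zeta^2+\sigma^2|,|1+\tau^2\zeta^2|\}\leq2,\qquad p(\zeta)\leq2|\zeta-\beta|,
\end{equation}
where $\beta$ is any of the four corners $\pm i\sigma$, $\pm i/\tau$.

By (\ref{bdry}), the set where $V\geq1$ is a compact, possibly empty, subset of $\overline\Omega\cap\HH$. Hence there is a greatest $s\in(0,1]$ such that $V<1$ wherever $q<s$.

\begin{lem}\label{barrier}
The function $V$ satisfies
\begin{equation}\label{Vest}
V\leq\max\{1,q/s\}^k\,e^{2\pi q}\quad\hbox{on }\Omega .
\end{equation}
If $s<1$ then there exists $\zeta_0\in\Omega$ with $q(\zeta_0)=s$ and $V(\zeta_0)\geq1$.
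\end{lem}
\textit{Proof.} Let $\omega_\sigma(\zeta)$ be the angle subtended at $\zeta\in\HH$ by the segment $[-i\sigma,i\sigma]$. This harmonic function equals $\pi/2$ for $|\zeta|=\sigma$, lies in $(0,\pi/2)$ for $|\zeta|>\sigma$, and has $\sin\omega_\sigma(\zeta)=2\sigma x/|\zeta^2+\sigma^2|$. Hence, on $\overline\Omega\cap\HH$,
$$
0<\Psi(\zeta):=\frac{\omega_\sigma(\zeta)}\sigma+\frac{\omega_\tau(1/\zeta)}\tau\leq\frac{\pi x}{|\zeta^2+\sigma^2|}+\frac{\pi x}{|1+\tau^2\zeta^2|}\leq2\pi q(\zeta),
$$
by (\ref{pbound}). On both semicircles $\Psi\geq\max\{r,\log V\}$, by (\ref{bdry}), and so $q>1$ there. Together with compactness, this gives the assertion concerning $\zeta_0$.

Since $\Delta\log q=-1/x^2<0$, the function $q$ has no local minimum in $\Omega$. By continuity, $V\leq1$ wherever $q\leq s$. Next,
$$
\log V-k\log(q/s)-\Psi=\log|(\phi')^kA\circ\phi|+k\log(sp)-\Psi
$$
is subharmonic on the open set $\{\zeta\in\Omega:q(\zeta)>s\}$. Its upper limit is at most $0$ at every boundary point: where $q=s$ because $V\leq1$, on the semicircles because $\log V\leq\Psi$, and on the imaginary axis because $V\to0$. The maximum principle now gives (\ref{Vest}).
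\eop

\begin{lem}\label{slow}
The number $s$ is bounded away from $0$ as $r\to\infty$.
\end{lem}
\textit{Proof.} Suppose that $s\to0$ along a sequence $r=r_m\to\infty$, and let $\zeta_0=x_0+iy_0$ be as in Lemma \ref{barrier}. By (\ref{pbound}),
$$
x_0=sp(\zeta_0)\leq2s\min\{1,|\zeta_0-\beta|\}
$$
for each corner $\beta$. For large $m$, therefore, $|y_0|$ differs from both $\sigma$ and $1/\tau$ by more than $2x_0$. Since $\sigma-x_0<|y_0|<1/\tau$, the half-disc $\HH\cap D(iy_0,2x_0)$ lies in $\Omega$. On this half-disc $p\sim p(\zeta_0)$, so that $q\leq3s$, and $V$ is uniformly bounded by (\ref{Vest}).

The diameter of the half-disc is mapped by $\phi$ into $\gamma_j\cap\{|z|\geq r_m\}$ for some $j$, which may be taken to be fixed. Thus Proposition \ref{local} applies, with $G$ the disc, to $\phi_m(\xi)=\phi(iy_0+x_0\xi)$. Here $V_m(\xi)=V(iy_0+x_0\xi)$, and so $1\leq V(\zeta_0)=V_m(1)\to0$, a contradiction.
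\eop

By Lemmas \ref{barrier} and \ref{slow}, $V$ is bounded on $\{\zeta\in\HH:1/2<|\zeta|<2\}$, uniformly for large $r$. Let $r=r_m\to\infty$ through a sequence for which the vertical sides of $\Omega$ are mapped into fixed paths $\gamma_j$ and $\gamma_{j'}$. Apply Proposition \ref{local} with $G$ the annulus. It shows that $a_j=a_{j'}$, and that $f\to a_j$ uniformly on the images $\Gamma_m$ of the semicircle $|\zeta|=1$, $x\geq0$. Each $\Gamma_m$ joins $\gamma_j$ to $\gamma_{j'}$ in $|z|\geq r_m$.

If $n\geq2$ then $j\neq j'$, but the paths $\Gamma_m$ force $\gamma_j$ and $\gamma_{j'}$ to define the same singularity. If $n=1$ then $\Gamma_m$ and a subarc of $\gamma_1$ form a closed curve in $|z|\geq r_m$ which winds once around $0$. Since $f$ is uniformly bounded on these curves, it is constant. Both cases give a contradiction, and (\ref{type2}) follows.
\eop

\end{document}
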